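\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Int}{Int}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\app}{{}^\frown}

\title{How much choice do complete Mammen spaces need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mammen and T\"ornquist proved that in the first Cohen model every perfect topology extends to a maximal perfect topology, and deduced that complete Mammen spaces can exist when the Axiom of Choice fails. We show that this extension principle is equivalent, over ZF, to the Boolean prime ideal theorem.

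Much less is needed to obtain a single complete Mammen space: Blass's axiom of small violations of choice suffices, so there is such a space in every symmetric extension of a model of ZFC by a set of conditions. Nevertheless, some choice is needed. Using a proper class of conditions, we build a model of ZF with dependent choice in which no set is the universe of a complete Mammen space.

Finally, we show that there can be a complete Mammen space on the reals while no set carries a maximal perfect topology. These results answer three questions of Mammen and T\"ornquist.
\end{abstract}

\maketitle

\section{Introduction}

The psychologist Jens Mammen has described, by a short list of axioms, two ways in which a person sorts the objects of the world: by their perceptible qualities, and by singling them out as individuals. This paper is about the amount of choice needed to show that these two ways can together account for every collection of objects.

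\begin{definition}[\cite{MT}]\label{d.mammen}
A topology on a non-empty set is \emph{perfect} if all its non-empty open sets are infinite. A \emph{Mammen space} $(U,\mathcal S,\mathcal C)$ consists of a non-empty set $U$, the \emph{universe}, and families $\mathcal S,\mathcal C\subseteq\mathcal P(U)$, the \emph{sense categories} and the \emph{choice categories}, such that:
\begin{enumerate}
\item $\mathcal S$ is a perfect Hausdorff topology;
\item $\mathcal C$ has a non-empty member and is closed under finite unions and intersections, and each non-empty member of $\mathcal C$ includes a singleton belonging to $\mathcal C$;
\item $\mathcal S\cap\mathcal C=\{\emptyset\}$, and $S\cap C\in\mathcal C$ for all $S\in\mathcal S$ and $C\in\mathcal C$.
\end{enumerate}
The space is \emph{complete} if each subset of $U$ has the form $S\cup C$ with $S\in\mathcal S$ and $C\in\mathcal C$.
\end{definition}

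Hoffmann-J{\o}rgensen observed that a Hausdorff topology which is maximal among perfect topologies gives a complete Mammen space. Hence, under the Axiom of Choice (AC), every infinite set is the universe of one. He conjectured that the existence of a complete Mammen space implies AC; see \cite{MT} for this history.

Mammen and T\"ornquist refuted the conjecture. Their main result \cite[Theorem A]{MT} is that in the first Cohen model every perfect topology extends to a maximal perfect one. They also showed that ZF does not prove the existence of a complete Mammen space with a \emph{countable} universe. Among the problems they left open are the following.

\smallskip
\begin{itemize}
\item If there is a complete Mammen space, must there be a maximal perfect topology? (\cite[Question 1]{MT}.)
\item Does either object exist as a consequence of the compactness theorem of first order logic? (\cite[Question 2]{MT}.)
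\item Can a complete Mammen space with an uncountable universe be obtained in ZF, or in ZF with dependent choice (DC)? (\cite[Question 5]{MT}.)
\end{itemize}
\smallskip

We answer all three. Our first result determines the exact strength of the extension principle. Recall that the Boolean prime ideal theorem (BPI) is equivalent to the compactness theorem, and to the statement that every filter on a set extends to an ultrafilter \cite[Ch.~2]{Jech73}.

\medskip
\noindent{\bf Theorem A.} {\it The following are equivalent in ZF:
\begin{enumerate}
\item BPI;
\item every perfect topology extends to a maximal perfect topology;
\item every perfect Hausdorff topology extends to a maximal perfect topology.
\end{enumerate}
Moreover, BPI implies that every infinite set is the universe of a complete Mammen space.}
\medskip

As BPI holds in the first Cohen model \cite{HL}, this contains the theorem of Mammen and T\"ornquist.

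If we ask only for one complete Mammen space, then ultrafilters can be dispensed with. Blass's axiom of \emph{small violations of choice} (SVC) says that there is a set $S$ such that every non-empty set is a surjective image of $S\times\eta$ for some ordinal $\eta$. It holds in every symmetric extension of a model of ZFC by a set of conditions \cite[\S4]{Blass79}.

\medskip
\noindent{\bf Theorem B.} {\it In ZF, SVC implies that there is a complete Mammen space.}
\medskip

So no set-sized symmetric extension of a model of ZFC can rule out complete Mammen spaces. A class-sized one can.

\medskip
\noindent{\bf Theorem C.} {\it If ZF is consistent, then so is ZF\,+\,DC\,+\,``there is no complete Mammen space on any universe''.}
\medskip

The proof also gives $\mathrm{DC}_\theta$ for any regular cardinal $\theta$ fixed in advance. The first factor of the same forcing settles the remaining question.

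\medskip
\noindent{\bf Theorem D.} {\it If ZF is consistent, then so is ZF\,+\,DC\,+\,``there is a complete Mammen space with universe $\R$''\,+\,``no set carries a maximal perfect topology''.}
\medskip

Theorems A and B rest on a version of the Ellis--Numakura argument for idempotents. Papazyan \cite{Pap} carried out that argument with filters. Di Nasso and Tachtsis \cite{DT} removed Zorn's lemma from it for ultrafilters on $\mathbb N$, and Tachtsis \cite{Tach} derived the general Ellis theorem from BPI. The two operations in our proof of Theorem \ref{t.fixed} are adapted from \cite{DT}, and the link between idempotent ultrafilters and topologies on groups is classical \cite[Ch.~9]{HS}. What we add is that no algebraic structure on the space is needed, and that each set has to be decided only at most points. The second observation is what makes Theorem B possible.

The model for Theorem C uses the symmetries of Feferman \cite{Fef} at every regular cardinal. Hayut and Karagila \cite{HK} used closely related Easton products to control uniform ultrafilters on ordinals. Models without non-principal ultrafilters on any set are due to Blass \cite{Blass77} and, with DC, to Pincus and Solovay \cite{PS}. Theorem D shows that removing all such ultrafilters is not enough for Theorem C.

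\section{Mathematical background}

We work in ZF until Section \ref{s.C}. Spaces are non-empty and filters are proper. For $A\subseteq U$ we write $A^c=U\setminus A$. A filter \emph{decides} $A$ if it contains $A$ or $A^c$.

\subsection{General observations}
Call a subset of a space \emph{thin} if it has empty interior. The space is \emph{strongly irresolvable} if the union of any two thin sets is thin. The following is essentially in \cite[\S3]{MT}.

\begin{prop}\label{p.thin}
A perfect Hausdorff topology $\mathcal S$ on $U$ is the family of sense categories of a complete Mammen space if and only if it is strongly irresolvable.
\end{prop}

\begin{proof}
``$\Longrightarrow$'': If $C\in\mathcal C$, then $\Int C=C\cap\Int C\in\mathcal S\cap\mathcal C$, so $C$ is thin. By completeness every thin set is in $\mathcal C$. So the thin sets are closed under finite unions.

``$\Longleftarrow$'': Let $\mathcal C$ be the family of thin sets. It is an ideal containing all singletons and no non-empty open set, so Definition \ref{d.mammen} is satisfied. Completeness holds because $A\setminus\Int A$ is always thin.
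\end{proof}

The next fact is well known under AC. We check that it needs no choice.

\begin{lemma}\label{l.ultra}
Let $\T$ be a maximal perfect topology on $U$ and let $x\in U$. Then the sets $O\setminus\{x\}$, where $x\in O\in\T$, generate a non-principal ultrafilter on $U$.
\end{lemma}

\begin{proof}
As in \cite{MT}, maximality gives:
\begin{quote}
$(*)$ If $Z\cap O$ is empty or infinite for all $O\in\T$, then $Z\in\T$.
\end{quote}
Indeed, the sets $O$ and $Z\cap O$ form a basis for a perfect topology. In particular, cofinite sets are open, and the filter in question contains them all.

Let $A\subseteq U$. We claim that $\Int A\cup\Int A^c$ is dense. Suppose a non-empty open set $W$ misses it. If an open set $O$ meets $W$, then $O\cap W\cap A$ is infinite, since otherwise $(O\cap W)\setminus A$ would be a non-empty open subset of $W\cap A^c$. By $(*)$, $W\cap A$ is a non-empty open set, a contradiction.

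Thus $x$ is in the closure of $\Int B$ for some $B\in\{A,A^c\}$. By $(*)$, $\{x\}\cup\Int B$ is open, so $B$ belongs to the filter.
\end{proof}

\subsection{Systems of filters}
A \emph{system} on $U$ is a family $F=(F_x)_{x\in U}$ of filters on $U$. For $A\subseteq U$ put
$$F[A]=\{x\in U:A\in F_x\}.$$
This operation preserves finite intersections, $\emptyset$ and $U$. Write $F\leq E$ if $F_x\subseteq E_x$ for all $x$. The \emph{product} $FE$ is the system given by
$$(FE)_x=\{A:E[A]\in F_x\},\qquad\text{so that}\qquad (FE)[A]=F[E[A]].$$
The product is associative, and monotone in both factors. We call $F$ \emph{transitive} if $F\leq FF$. Every system determines a topology
$$\T_F=\{W\subseteq U:W\subseteq F[W]\}.$$

\begin{lemma}\label{l.open}
Suppose $F$ is transitive and $A\in F_x$. Let $W=A\cap F[A]$. Then $W\in F_x$, and both $W$ and $W\cup\{x\}$ belong to $\T_F$. In particular, $A$ is not thin.
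\end{lemma}

\begin{proof}
We have $F[W]=F[A]\cap F[F[A]]=F[A]\supseteq W\cup\{x\}$.
\end{proof}

All our existence results come from the following theorem.

\begin{theorem}\label{t.fixed}
Let $\T$ be a topology on $U$, and let $\D$ be a filter on $U$ which consists of dense sets and contains all cofinite sets. Suppose that a function $e$ assigns to each $x\in U$ and each filter $H$ on $U$ a filter $e(x,H)\supseteq H$, and that for every $A\subseteq U$,
$$D_A=\{x\in U: e(x,H)\text{ decides $A$ for every filter }H\}\in\D.$$
Then there is a transitive system $F$ such that $\D\subseteq F_x=e(x,F_x)$ for all $x$, and $\T_F$ is a perfect, strongly irresolvable topology containing $\T$.
\end{theorem}

\begin{proof}
Call a system $F$ \emph{admissible} if it is transitive and $\D\subseteq F_x$ for all $x$. Let $F^0_x$ be generated by the sets $O\cap D$ with $x\in O\in\T$ and $D\in\D$. These sets are non-empty, and $F^0[O\cap D]\supseteq O$. So $F^0$ is admissible and $\T\subseteq\T_{F^0}$.

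Given an admissible $F$, put $E_x=e(x,F_x)$, so that $F\leq E$. We define an admissible system $F^+\geq F$.

\smallskip
{\bf Case 1}: $FE\neq F$. Let $F^+=FE$. Then $F\leq FF\leq FE$, and $F^+$ is transitive because $FE\leq FFFE\leq FEFE$.

\smallskip
{\bf Case 2}: $FE=F$. Let $F^+_x$ be generated by the sets
$$B\cap E[A]\qquad(B\in F_x,\ A\in E_x).$$
This family contains $F_x$ and is closed under finite intersections. Its members are non-empty: if $B\cap E[A]=\emptyset$, then $B\cap D_A\subseteq E[A^c]$, so
$$A^c\in(FE)_x=F_x\subseteq E_x,$$
contradicting $A\in E_x$. Finally, $F^+$ is transitive, since for $B\in F_x$ and $A\in E_x$ we have $F[B]\in F_x$, and hence
$$F^+\bigl[B\cap E[A]\bigr]\supseteq F[B]\cap E[A]\in F^+_x.$$

\smallskip
Now let $F^{\alpha+1}=(F^\alpha)^+$, and take pointwise unions at limit ordinals. The union of a chain of admissible systems is admissible. By Hartogs' theorem we reach an admissible $F\geq F^0$ with $F^+=F$. This $F$ falls under Case 2. If $A\in E_x$, then $E[A]\in F_x^+=F_x$, so $A\in(FE)_x=F_x$. Thus $F_x=e(x,F_x)$.

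Clearly $\T\subseteq\T_F$. A non-empty $W\in\T_F$ belongs to some $F_x$, so it meets every member of $\D$. In particular $W$ is infinite. Suppose $W\subseteq A\cup B$, and take $y\in W\cap D_A$. Then $F_y$ contains $W$ and decides $A$, so it contains $A$ or $B$. By Lemma \ref{l.open}, $A$ and $B$ are not both thin.
\end{proof}

\section{Theorem A: Maximal perfect topologies and BPI}

We first prove the equivalence, and then turn to arbitrary universes.

\begin{proof}[Proof of the equivalence in Theorem A]
(1)$\implies$(2): Let $\T$ be a perfect topology on $U$, and let $\Phi$ be the set of filters on $U$. We begin with the standard fact that BPI extends all members of $\Phi$ simultaneously. Let $Y$ be the set of finite partial functions from $\Phi$ to $U$, and put
$$Y(H,A)=\{t\in Y:H\in\dom t\ \wedge\ t(H)\in A\}.$$
The sets $Y(H,A)$ with $A\in H\in\Phi$ have the finite intersection property, so they lie in an ultrafilter $\mathcal W$ on $Y$. Then
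$$e(x,H)=\{A\subseteq U:Y(H,A)\in\mathcal W\}$$
is an ultrafilter extending $H$.

Apply Theorem \ref{t.fixed} with this $e$ and with $\D$ the cofinite filter. We obtain a transitive system $F$ of ultrafilters such that $\T_F\supseteq\T$ is perfect and strongly irresolvable. To see that $\T_F$ is maximal, let $\T'\supseteq\T_F$ be perfect and let $x\in O\in\T'$. If $O\notin F_x$, then $O^c\in F_x$, and Lemma \ref{l.open} gives $W\subseteq O^c$ with $W\cup\{x\}\in\T_F$. But then $\{x\}=O\cap(W\cup\{x\})\in\T'$, which is impossible. So $O\in F_x$ for all $x\in O$, that is, $O\in\T_F$.

\smallskip
(2)$\implies$(3) is trivial.

\smallskip
(3)$\implies$(1): Let $H$ be a filter on a set $Y$. If $\bigcap H\neq\emptyset$, then a principal ultrafilter extends $H$. So assume that $\bigcap H=\emptyset$, which means that $H$ contains all cofinite sets. Give $U=Y^{<\omega}$ the familiar topology in which $W$ is open if
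$$(\forall\sigma\in W)\ \{y\in Y:\sigma\app y\in W\}\in H.$$
This topology is perfect. Each \emph{cone} $\{\sigma:\tau\subseteq\sigma\}$ is open. It is also closed, since a sequence outside the cone has at most one immediate successor inside it. So the topology is Hausdorff.

Extend it to a maximal perfect topology, and let $\mathcal U$ be the ultrafilter given by Lemma \ref{l.ultra} at the empty sequence. For $A\subseteq Y$ put $\hat A=\{\sigma\neq\emptyset:\sigma(0)\in A\}$. If $A\in H$, then $\hat A\cup\{\emptyset\}$ is open, so $\hat A\in\mathcal U$. Hence $\{A\subseteq Y:\hat A\in\mathcal U\}$ is an ultrafilter extending $H$.
\end{proof}

BPI implies that every set can be linearly ordered \cite[Ch.~2]{Jech73}, and we have just seen that it gives every perfect topology a perfect, strongly irresolvable refinement. By Proposition \ref{p.thin}, the last sentence of Theorem A therefore follows from the next lemma.

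\begin{lemma}
Every infinite linearly ordered set $U$ carries a perfect Hausdorff topology.
\end{lemma}

\begin{proof}
For each infinite $Z\subseteq U$ we define, without making any choices, an infinite $Z'\subseteq Z$ and a perfect Hausdorff topology on $Z'$. Call two points of $Z$ equivalent if only finitely many points of $Z$ lie between them. Each class is finite, or is ordered like an infinite interval of $\mathbb Z$.

If there are infinite classes, let $Z'$ be their union. As basic neighbourhoods of $x$ take, for $n\geq1$, the set of points in the class of $x$ whose distance from $x$ is divisible by $n$. If all classes are finite, let $Z'$ be the set of their least elements. It is infinite and densely ordered, and we use its order topology.

Starting from $Z=U$, remove these sets $Z'$ by transfinite recursion until a finite set $R$ remains. The topological sum of the removed pieces is a perfect Hausdorff topology on $U\setminus R$. It remains to absorb $R$ into the first piece $U'$. In the first case, add $R$ to one of the classes, and give the resulting countable set a topology homeomorphic to that of $\mathbb Q$. In the second case, pick distinct points $z_r\in U'$ for $r\in R$, none of them an endpoint, and insert $r$ immediately after $z_r$. The new order topology is still perfect.
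\end{proof}

\section{Theorem B: Small violations of choice}

A witness $S$ to SVC can be enlarged to an infinite one. So Theorem B follows from this local statement.

\begin{theorem}\label{t.svc}
Let $S$ be an infinite set and let $U=S^{<\omega}$. Suppose there are an ordinal $\eta$ and a surjection $h:S\times\eta\to\mathcal P(U)$. Then there is a complete Mammen space with universe $U$.
\end{theorem}

\begin{proof}
Let $\T$ be the Hausdorff topology generated by the cones and their complements. If $\sigma\in O\in\T$, then $O$ contains the cone above $\sigma\app s$ for all but finitely many $s\in S$, as one checks on the generating sets. In particular, every non-empty open set contains a cone.

Let $\D$ be the filter generated by the sets $\{\sigma:t\subseteq\ran\sigma\}$ for finite $t\subseteq S$. (This filter also appears in Blass's analysis of BPI under SVC \cite{Blass79}.) Each of these sets meets every cone, and so is dense. Since $S$ is infinite, $\D$ contains all cofinite sets.

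Given $\sigma\in U$ and a filter $H$, run through the pairs $(i,\xi)\in\dom\sigma\times\eta$ in lexicographic order, starting with the filter $H$ and taking unions at limit stages. At stage $(i,\xi)$, adjoin $h(\sigma(i),\xi)$ to the current filter, unless the complement of this set already belongs to it. Let $e(\sigma,H)$ be the resulting filter.

If $A=h(s,\xi)$, then $e(\sigma,H)$ decides $A$ whenever $s\in\ran\sigma$. So $D_A\in\D$ for every $A\subseteq U$. Now apply Theorem \ref{t.fixed} and Proposition \ref{p.thin}.
\end{proof}

\begin{remark}
In $L(\R)$, SVC holds with $S=\R$, and $\R^{<\omega}$ is in bijection with $\R$. So $L(\R)$ always has a complete Mammen space with universe $\R$, even if all its sets of reals are Lebesgue measurable and have the Baire property. These regularity properties exclude countable universes \cite[Theorem B]{MT}, but they do not exclude uncountable ones.
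\end{remark}

\section{Theorem C: A model with no complete Mammen spaces}\label{s.C}

From now on the ground model $V$ satisfies ZFC, $V=L$, and ``there are no inaccessible cardinals''. This theory is consistent if ZF is. In $V$, GCH holds and every uncountable regular cardinal is a successor. Fix an infinite regular cardinal $\theta$. By Proposition \ref{p.thin}, Theorem C follows from the next result, in which no separation axiom is assumed.

\begin{theorem}\label{t.none}
There is a class symmetric extension $N$ of $V$, with the same cardinals and cofinalities, which satisfies ZF, $\mathrm{DC}_\theta$, and ``every strongly irresolvable space has an isolated point''.
\end{theorem}

\subsection{Notation and the model}\label{ss.model}
For an infinite regular cardinal $\kappa$ let $\kappa^*=\max(\kappa,\theta)^+$. A \emph{coordinate} is a triple $(\kappa,\xi,\alpha)$ with $\kappa$ infinite and regular, $\xi<\kappa^*$ and $\alpha<\kappa$. Let $\PP$ be the Easton product adding $\kappa^*$ Cohen subsets to each such $\kappa$. Thus a condition is a function $p$ from a set of coordinates to $2$ such that, for every infinite regular $\lambda$,
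$$|\{(\kappa,\xi,\alpha)\in\dom p:\kappa\leq\lambda\}|<\lambda.$$
Let $\PP_\lambda$ be the set of conditions which only use coordinates with $\kappa\leq\lambda$. A \emph{name} is a $\PP_\lambda$-name for some regular $\lambda$. Let $G$ be generic over $V$, and put $g=\bigcup G$.

We use the following standard facts about Easton forcing (see \cite[Ch.~15]{Jech03} and \cite[Ch.~2]{Fri}). The model $V[G]$ is the union of the models $V[G\cap\PP_\lambda]$. It satisfies ZFC, also in the language with predicates for $V$ and $G$, and has the same cardinals and cofinalities as $V$. For regular $\lambda$, the poset $\PP_\lambda$ has the $\lambda^+$-chain condition, and every function from $\lambda$ to $V$ in $V[G]$ lies in $V[G\cap\PP_\lambda]$.

For a set $a\in V$ of coordinates, the \emph{flip} $\pi_a$ is the automorphism of $\PP$ which changes the value of a condition at each point of its domain that lies in $a$. We have $\pi_a\pi_b=\pi_{a\triangle b}$, so flips commute. The filter $G_a=\pi_a[G]$ is generic, and $\dot x^{G_a}=(\pi_a\dot x)^G$ for every name $\dot x$.

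A \emph{support} is a function $f\in V$, defined on a set of infinite regular cardinals, with $f(\kappa)<\kappa^*$. We put $f(\kappa)=0$ outside its domain. Any family in $V$ of at most $\theta$ supports has a pointwise supremum which is a support. Let $K_f$ be the set of coordinates $(\kappa,\xi,\alpha)$ with $\xi<f(\kappa)$. We say that $f$ \emph{supports} $\dot x$ if $\pi_a\dot x=\dot x$ whenever $a\cap K_f=\emptyset$. Let $\HS$ be the class of hereditarily supported names, and let
$$N=\{\dot x^G:\dot x\in\HS\},\qquad N_\lambda=\{\dot x^G:\dot x\in\HS\text{ is a $\PP_\lambda$-name}\}.$$
Since flips commute, $\dot x$ and $\pi_a\dot x$ have the same supports, and $\HS$ is closed under flips. Also $V[g\res K_f]\subseteq N$ for every support $f$.

\begin{lemma}\label{l.zf}
$N$ satisfies ZF and $\mathrm{DC}_\theta$.
\end{lemma}

\begin{proof}
Each $N_\lambda$ is an ordinary symmetric extension, and hence a transitive model of ZF. So their increasing union $N$ is transitive and closed under the G\"odel operations. If $y\in V[G]$ and $y\subseteq N$, then by Replacement there is a set $Y\subseteq\HS$ in $V$ containing a name for each element of $y$. We may close $Y$ under flips, since each name has only a set of images. Then $Y\times\{\emptyset\}\in\HS$ names a superset of $y$. Thus $N$ is almost universal, and so satisfies ZF by \cite[Theorem 13.9]{Jech03}.

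For $\mathrm{DC}_\theta$ it suffices to show that every sequence $(x_i)_{i<\theta}\in V[G]$ of elements of $N$ belongs to $N$. Take $Y$ as above for its range, and choose in $V[G]$ a function $s:\theta\to Y$ with $s(i)^G=x_i$. Then $s$ has a $\PP_\theta$-name, and each of its values is decided by a maximal antichain of size at most $\theta$. These antichains mention at most $\theta$ coordinates in all, so $s\in V[g\res K_f]\subseteq N$ for some support $f$. They also give a set $Y'\subseteq Y$ in $V$, of size at most $\theta$, with $\ran s\subseteq Y'$. The names in $Y'$ have a common support, so the map $\dot y\mapsto\dot y^G$ on $Y'$ belongs to $N$. Composing it with $s$ gives $(x_i)_{i<\theta}$.
\end{proof}

The next lemma lets us assign supports to the points of a space inside $N$.

\begin{lemma}\label{l.orbits}
For every $X\in N$ there are an ordinal $\delta$, a function $r:X\to\delta$ in $N$, and a sequence $(f^\zeta)_{\zeta<\delta}\in V$ of supports, such that:
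\begin{enumerate}
\item each fibre of $r$ can be well-ordered in $N$;
\item each $x\in X$ has a name in $\HS$ supported by $f^{r(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot X\in\HS$ name $X$. In $V$, list the names in its domain as $(\dot x_\zeta)_{\zeta<\delta}$, choose a support $f^\zeta$ for each, and let $Y_\zeta$ be the set of images of $\dot x_\zeta$ under flips. Put $Z_\zeta=\{\dot y^G:\dot y\in Y_\zeta\}$. The name $Y_\zeta\times\{\emptyset\}$ is fixed by all flips, so $(Z_\zeta)_{\zeta<\delta}\in N$. Every member of $Y_\zeta$ is supported by $f^\zeta$. Hence an enumeration of $Y_\zeta$ in $V$ gives a name in $\HS$ for a map from an ordinal onto $Z_\zeta$. Let $r(x)$ be the least $\zeta$ with $x\in Z_\zeta$.
\end{proof}

\subsection{Decompositions}
For an infinite regular $\kappa$, a \emph{$\kappa$-decomposition} of a space $X\in N$ is a function $d:X\to\kappa$ in $N$ such that $\{x:d(x)<\beta\}$ is thin for every $\beta<\kappa$. We show that a counterexample to Theorem \ref{t.none} has a decomposition on some open set, and that the supports of its points then produce ever longer ones.

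\begin{proof}[Proof of Theorem \ref{t.none}]
Suppose that, in $N$, the space $(X,\T)$ is strongly irresolvable and has no isolated points. Both properties pass to non-empty open subspaces.

\medskip
{\bf Claim 1:} Some non-empty open subspace has a $\kappa$-decomposition for some $\kappa$.

\smallskip
{\it Proof.} Some non-empty open set has a map in $N$ into an ordinal with thin fibres. Indeed, either the map $r$ of Lemma \ref{l.orbits} has thin fibres, or some non-empty open set is well-orderable in $N$. In the latter case any injection into an ordinal will do, as singletons are thin.

Let $\delta$ be the least ordinal for which there are a non-empty open $W$ and such a map $d:W\to\delta$. For $\beta<\delta$ the set $\{x:d(x)<\beta\}$ is thin, since otherwise we could restrict $d$ to its interior. As $W$ is not a union of two thin sets, $\delta$ is a limit ordinal. Let $\kappa=\cf\delta$ and let $(\delta_\alpha)_{\alpha<\kappa}\in V$ be increasing and cofinal in $\delta$. Then $x\mapsto\min\{\alpha:d(x)<\delta_\alpha\}$ is a $\kappa$-decomposition of $W$.\hfill$\dashv$

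\medskip
Replace $X$ by this subspace. By Lemma \ref{l.orbits}, fix a function $x\mapsto f_x$ in $N$ such that $f_x$ supports a name for $x$. The next claim says that the supports are unbounded on every open set, at many cardinals at once.

\medskip
{\bf Claim 2:} Let $\mu\geq1$ be a cardinal, and let $(\kappa_i)_{i<\mu}\in V$ be a strictly increasing sequence of infinite regular cardinals above $\mu$. Suppose that $(d_i)_{i<\mu}\in N$, that each $d_i$ is a $\kappa_i$-decomposition of $X$, and that $(d_i(y))_{i<\mu}\in V$ for each $y\in X$. Then for every $h\in V\cap\prod_{i<\mu}\kappa_i^*$, the set
$$\{x\in X:(\exists i<\mu)\ f_x(\kappa_i)\leq h(i)\}$$
is thin.

\smallskip
{\it Proof.} Let $f$ be a common support of names $\dot\T$ and $\dot d$ for $\T$ and $(d_i)_{i<\mu}$. Increasing $h$ only enlarges the displayed set, so we may assume that $f(\kappa_i)\leq h(i)$ for all $i$. For $y\in X$ let
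$$b_y=\bigl(g(\kappa_i,h(i),d_i(y))\bigr)_{i<\mu}\in2^\mu.$$
The $\mu$ coordinates used here form a sequence in $V$. Since every $\kappa_i$ exceeds $\mu$, any condition can be extended to one defined at all of them. Hence $b_y\in V$.

In $V$, choose a linear map $P:2^\mu\to2$, over the two-element field, which sends each unit vector to $1$. Changing exactly one entry of a sequence changes the value of $P$. The colouring $y\mapsto P(b_y)$ belongs to $N$, because it is computed from $(d_i)_{i<\mu}$, parameters in $V$, and $g\res K_{f'}$, where $f'(\kappa_i)=h(i)+1$.

Suppose the displayed set contains a non-empty open set $W$. By strong irresolvability, the colouring has a constant value $j$ on some non-empty open $O\subseteq W$. Take $x\in O$, an index $k<\mu$ with $f_x(\kappa_k)\leq h(k)$, and a name $\dot x$ for $x$ supported by $f_x$. For a sufficiently large $\lambda$, some $p\in G\cap\PP_\lambda$ forces
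\begin{equation}\label{e.forced}
(\exists O'\in\dot\T)\ \Bigl(\dot x\in O'\ \wedge\ (\forall y\in O')\ P\bigl((\dot g(\kappa_i,h(i),\dot d_i(y)))_{i<\mu}\bigr)=j\Bigr),
\end{equation}
where $\dot g$ is the canonical name for the generic function of $\PP_\lambda$.

Fewer than $\kappa_k$ coordinates in $\dom p$ have first entry $\kappa_k$. So there is $\beta<\kappa_k$ such that
$$a=\{(\kappa_k,h(k),\alpha):\beta\leq\alpha<\kappa_k\}$$
is disjoint from $\dom p$. Then $p\in G_a$. Moreover, $a$ is disjoint from $K_f\cup K_{f_x}$, so $\dot\T$, $\dot d$ and $\dot x$ have the same values under $G_a$ as under $G$. Interpreting \eqref{e.forced} by $G_a$, we get $O'\in\T$ with $x\in O'$ and $P(b_y')=j$ for all $y\in O'$, where $b'_y$ is defined like $b_y$ from $\bigcup G_a$.

If $d_k(y)\geq\beta$, then $b'_y$ and $b_y$ differ exactly at $k$, and so $P(b_y')\neq P(b_y)$. Therefore
$$x\in O\cap O'\subseteq\{y:d_k(y)<\beta\}.$$
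This is impossible, since $d_k$ is a decomposition.\hfill$\dashv$

\medskip
{\bf Claim 3:} If $X$ has a $\kappa$-decomposition, then $x\mapsto f_x(\kappa)$ is a $\kappa^*$-decomposition of $X$.

\smallskip
{\it Proof.} This is Claim 2 with $\mu=1$.\hfill$\dashv$

\medskip
{\bf Claim 4:} Let $\lambda>\theta$ be a singular cardinal. If $X$ has a $\nu$-decomposition for all sufficiently large regular $\nu<\lambda$, then it has a $\lambda^+$-decomposition.

\smallskip
{\it Proof.} Let $\mu=\cf\lambda$. Choose in $V$ a strictly increasing sequence $(\nu_i)_{i<\mu}$ of regular cardinals, cofinal in $\lambda$, which starts above $\mu$ and $\theta$ and high enough for the hypothesis to apply. Put $\kappa_i=\nu_i^+$ and $d_i(x)=f_x(\nu_i)$. By Claim 3, $d_i$ is a $\kappa_i$-decomposition. The sequence $(d_i)_{i<\mu}$ is in $N$, and $(d_i(y))_{i<\mu}\in V$ because $f_y\in V$. So Claim 2 applies.

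Let $\Pi=V\cap\prod_{i<\mu}\kappa_i^+$. By GCH there is an injection $\iota:\Pi\to\lambda^+$ in $V$. Define, in $N$,
$$d(x)=\iota\bigl((f_x(\kappa_i))_{i<\mu}\bigr).$$
Fix $\gamma<\lambda^+$. In $V$, take a sequence $(s_\zeta)_{\zeta<\lambda}$ in $\Pi$ which includes every $s$ with $\iota(s)<\gamma$, and put
$$h(i)=\sup_{\zeta<\kappa_i}s_\zeta(i)<\kappa_i^+.$$
If $d(x)<\gamma$, then $(f_x(\kappa_i))_{i<\mu}=s_\zeta$ for some $\zeta<\lambda$, and $f_x(\kappa_i)\leq h(i)$ for any $i$ with $\zeta<\kappa_i$. By Claim 2, $\{x:d(x)<\gamma\}$ is thin. So $d$ is a $\lambda^+$-decomposition.\hfill$\dashv$

\medskip
By Claims 1 and 3, $X$ has a $\rho$-decomposition for some regular $\rho>\theta$. By induction it has a $\kappa$-decomposition for every regular $\kappa\geq\rho$. Indeed, a regular $\kappa>\rho$ equals $\lambda^+$ for some $\lambda\geq\rho$, and we use Claim 3 if $\lambda$ is regular and Claim 4 if $\lambda$ is singular. But $X$ is not thin, so the range of a $\kappa$-decomposition is unbounded in $\kappa$. This is a contradiction once $\kappa$ exceeds the cardinality of $X$ in $V[G]$.
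\end{proof}

\begin{remark}
The word ``strongly'' cannot be dropped from Theorem \ref{t.none}: ZF proves that some perfect Hausdorff space has no dense set with dense complement. Let $\mathbb T$ be the set of perfect Hausdorff topologies on $\omega$, and form the topological sum of the spaces $(\omega,\T)$ for $\T\in\mathbb T$. A dense, codense subset of the sum would select a dense, codense set for each $\T$. Adjoining this set to $\T$ generates a strictly finer member of $\mathbb T$. Since $\mathbb T$ is closed under suprema of non-empty chains, iterating this step would contradict Hartogs' theorem.
\end{remark}

\section{Theorem D: Completeness without maximal topologies}

Take $\theta=\omega$, and consider the model $N_\omega$ of \S\ref{ss.model}, which is obtained from $\omega_1$ Cohen reals with bounded supports. Only coordinates with $\kappa=\omega$ are now used. The proofs of Lemmas \ref{l.zf} and \ref{l.orbits} apply with $N_\omega$ and $V[G\cap\PP_\omega]$ in place of $N$ and $V[G]$. In particular, $N_\omega$ satisfies ZF\,+\,DC.

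\begin{proof}[Proof of Theorem D]
We first show that $N_\omega$ satisfies SVC with $S=2^\omega$. Let $X\in N_\omega$ be non-empty, and use the notation from the proof of Lemma \ref{l.orbits}. Writing $g_a=\bigcup G_a$, let
$$R_\zeta=\{(g_a\res K_{f^\zeta},\ \dot x_\zeta^{G_a}):a\in V\text{ is a set of coordinates}\}.$$
If $g_a$ and $g_b$ agree on $K_{f^\zeta}$, then $a\triangle b$ misses $K_{f^\zeta}$, so $\pi_a\dot x_\zeta=\pi_b\dot x_\zeta$. Thus $R_\zeta$ is a function onto $Z_\zeta$. Its natural name is fixed by all flips, so $(R_\zeta)_{\zeta<\delta}\in N_\omega$. Choose in $V$ injections $K_{f^\zeta}\to\omega$, and use them to code the arguments of the $R_\zeta$ by reals. This gives, in $N_\omega$, a partial map on $2^\omega\times\delta$ whose range contains $X$, and hence a surjection $2^\omega\times\delta\to X$. Since $(2^\omega)^{<\omega}$ is in bijection with $\R$, Theorem \ref{t.svc} gives a complete Mammen space with universe $\R$.

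By Lemma \ref{l.ultra}, it remains to see that $N_\omega$ has no non-principal ultrafilter. We follow the arguments of Feferman \cite{Fef} and Blass \cite{Blass77}. Suppose there is one on $X$. Either it contains a fibre of the map $r$ from Lemma \ref{l.orbits}, or its image under $r$ is non-principal. In both cases some ordinal carries a non-principal ultrafilter. Let $\kappa$ be the least such ordinal, and let $\mathcal U$ be such an ultrafilter on $\kappa$. By minimality, every map from $\kappa$ to a smaller ordinal is constant on a set in $\mathcal U$, so $\mathcal U$ is $\kappa$-complete. If $\kappa>\omega$, then $\kappa$ is measurable in $L[\mathcal U]$, and so inaccessible in $L=V$. Hence $\kappa=\omega$.

Let $f$ support a name for $\mathcal U$, and put $\xi=f(\omega)$. For some $j<2$, the set $A=\{n:g(\omega,\xi,n)=j\}$ belongs to $\mathcal U$, and some $p\in G$ forces this. Choose $m$ such that $a=\{(\omega,\xi,n):n\geq m\}$ misses $\dom p$. Interpreting the forced statement by $G_a$, we find that $\mathcal U$ also contains a set whose intersection with $A$ is finite. This is a contradiction.
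\end{proof}

\section{Open questions}

Theorem A gives the exact strength of the extension principle for perfect topologies. For the bare existence of a complete Mammen space, which is the subject of \cite[Question 3]{MT}, we have shown that each of BPI and SVC is sufficient and that $\mathrm{DC}_\theta$ is not. We have not found a familiar choice principle equivalent to it.

\subsection{Countable universes}
The universe in Theorem D is uncountable.

\begin{question}
Does the existence of a complete Mammen space on $\omega$ imply, in ZF\,+\,DC, that some set carries a non-principal ultrafilter?
\end{question}

\subsection{Extensions which need not be maximal}
Our proof of (3)$\implies$(1) in Theorem A uses maximality through Lemma \ref{l.ultra}.

\begin{question}
Suppose every perfect Hausdorff topology is contained in the family of sense categories of a complete Mammen space on the same set. Does BPI follow?
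\end{question}

\section{Consequences for Mammen's model}

Mammen's claim of completeness asserts that, on some universe, sense and choice categories suffice to describe every collection of objects. By Theorem C, this claim cannot be established from ZF and dependent choice, however large a universe is allowed. To that extent Hoffmann-J{\o}rgensen was right that choice is unavoidable. By Theorem A, on the other hand, the compactness theorem of first order logic is enough to establish the claim for every infinite universe.

\begin{thebibliography}{Bla79}

\bibitem[Bla77]{Blass77} A. Blass, \emph{A model without ultrafilters}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 329--331.

\bibitem[Bla79]{Blass79} A. Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. \textbf{255} (1979), 31--59.

\bibitem[DT18]{DT} M. Di Nasso and E. Tachtsis, \emph{Idempotent ultrafilters without Zorn's Lemma}, Proc. Amer. Math. Soc. \textbf{146} (2018), 397--411; arXiv:1701.03301.

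\bibitem[Fef65]{Fef} S. Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. \textbf{56} (1964/65), 325--345.

\bibitem[Fri00]{Fri} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem[HL71]{HL} J. D. Halpern and A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem[HK19]{HK} Y. Hayut and A. Karagila, \emph{Spectra of uniformity}, Comment. Math. Univ. Carolin. \textbf{60} (2019); arXiv:1709.04824.

\bibitem[HS12]{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem[Jec73]{Jech73} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[Jec03]{Jech03} T. Jech, \emph{Set Theory}, third millennium ed., Springer, 2003.

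\bibitem[MT21]{MT} J. Mammen and A. T\"ornquist, \emph{Set theory and a model of the mind in psychology}, arXiv preprint, September 2021; Rev. Symb. Log., published online 2022. Numbering refers to the preprint.

\bibitem[Pap89]{Pap} T. Papazyan, \emph{The existence of almost translation invariant ultrafilters on any semigroup}, Proc. Amer. Math. Soc. \textbf{107} (1989), 1133--1135.

\bibitem[PS77]{PS} D. Pincus and R. M. Solovay, \emph{Definability of measures and ultrafilters}, J. Symbolic Logic \textbf{42} (1977), 179--190.

\bibitem[Tac18]{Tach} E. Tachtsis, \emph{On the set-theoretic strength of Ellis' theorem and the existence of free idempotent ultrafilters on $\omega$}, J. Symb. Log. \textbf{83} (2018), 551--571.

\end{thebibliography}

\end{document}
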